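# Infinite branched polymers in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total volume of branched polymers of $n$ hard balls is known exactly in dimensions two and three, but the law of their tangency tree is not. The main result of this article is that in both dimensions a uniformly random polymer, seen from a typical ball, converges to an infinite polymer. Convergence holds in total variation on every neighbourhood, at a polynomial rate, and every local pattern obeys a law of large numbers. The proof is based on a *splitting lemma*, a form of the Kenyon–Winkler invariance lemma that keeps track of the edges of the polymer. In three dimensions it is applied on the fibres of a projection, as in Helmuth's proof of dimensional reduction.

Applications include (i) the existence of limiting degree frequencies and (ii) the convergence of all correlation functions of planar polymers.

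**Keywords.** Branched polymers, local limit, invariance lemma, dimensional reduction, self-avoidance.

## 1. Local limits of branched polymers

### 1.1. Introduction

A branched polymer is a tree of tangent, non-overlapping balls. Brydges and Imbrie [3] found the volume of the space of polymers in $\mathbb R^2$ and $\mathbb R^3$ by dimensional reduction. Kenyon and Winkler [8] gave a direct proof based on an invariance lemma: the volume of planar polymers does not depend on the radii of the disks. Helmuth [5] turned this into a general method. One fixes all but two coordinates of each ball, uses Archimedes's theorem to recognize the remaining coordinates as a planar polymer, and applies the invariance lemma to that polymer.

These arguments determine volumes and the laws of projections. They give no direct access to the tangency tree, which is rearranged when the radii change. In particular they leave open whether the model has an infinite-volume limit. For example, does the proportion of leaves converge?

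This article answers that question in dimensions two and three. The point is that the rearrangement is small. A polymer of $n$ balls can be exchanged for independent smaller polymers at the price of $O(n^{1-\delta})$ edges. Local statistics therefore satisfy a divide-and-conquer recursion with a summable error, and this forces them to converge.

#### 1.1.1. Related literature

The existence of a local limit is a classical problem for self-avoiding models. For the self-avoiding walk it is known in dimensions five and higher [10, Section 6.7]. For lattice trees and animals, Madras's pattern theorem [9] bounds pattern frequencies from below but does not show that they converge. A local limit for planar *directed* animals was constructed in [6]. I know of no earlier local limit theorem for undirected self-avoiding trees in two or three dimensions.

For the present model, statistics of the tangency tree were studied by simulation in [2], and volumes were computed for trees of diameter at most three in [12]. Kenyon and Winkler ask about scaling limits [8, Section 4]. We treat the microscopic counterpart of their question, in the sense of Benjamini and Schramm [1], and do not construct a scaling limit.

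The splitting lemma refines the local conservation of volume in [8]; see [11] for the invariance lemma for hyperplane arrangements. Identity (4.2) below is a Ward identity of the kind derived in [4]. The recursion we obtain is of quicksort type [7].

#### 1.1.2. Structure of this article

The rest of this section defines the model and states the main result. Section 2 collects standard material. Section 3 proves the splitting lemma, decomposes a polymer into independent pieces, and deduces the main result. Section 4 contains applications.

#### 1.1.3. Notation and conventions

The dimension is $D\in\{2,3\}$, balls have diameter $1$, and $[n]=\{1,\dots,n\}$. The letter $C$ denotes an absolute constant that may change from line to line. Throughout,
$$
(\delta,\beta)=(\tfrac12,2)\ \text{ if } D=2,\qquad (\delta,\beta)=(\tfrac1{13},\tfrac12)\ \text{ if } D=3 .
$$

### 1.2. Branched polymers and their neighbourhoods

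A *polymer* on a finite set $V$ is a tree $T$ on $V$ together with points $(x_i)_{i\in V}$ of $\mathbb R^D$, taken modulo translations, such that $|x_i-x_j|=1$ if $ij\in T$ and $|x_i-x_j|>1$ for all other pairs.

Polymers with a given tree are parametrized by their edge vectors. Give each edge vector the surface measure of the unit sphere divided by $2\pi$, and sum over trees. By [3, 8] the total volume for $|V|=n$ is
$$
v_n=(n-1)!\quad(D=2),\qquad v_n=n^{n-1}\quad(D=3). \tag{1.1}
$$
Let $P_n$ be a random polymer on $[n]$ with the normalized law.

The *$r$-neighbourhood* of $i$ in a polymer $P$ is the finite set
$$
N_r(P,i)=\{x_j-x_i : j\text{ is within tree distance } r\text{ of } i\}.
$$
It determines the tangencies among its points. An *infinite polymer* is an infinite subset of $\mathbb R^D$ that contains $0$, whose points are at mutual distance at least $1$, and whose pairs at distance exactly $1$ form a tree.

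### 1.3. The main result

**Theorem 1.** *Let $D\in\{2,3\}$. There is a random infinite polymer $P_\infty$ such that for all $n,r\ge1$*
$$
d_{\mathrm{TV}}\big(N_r(P_n,1),\,N_r(P_\infty,0)\big)\le Cr^Dn^{-\delta}. \tag{1.2}
$$
*Moreover, for every measurable $f$ with values in $[0,1]$,*
$$
\mathbb E\Big[\Big(\frac1n\sum_{i=1}^n f(N_r(P_n,i))-\mathbb Ef(N_r(P_\infty,0))\Big)^2\Big]\le Cr^Dn^{-\delta}. \tag{1.3}
$$

## 2. Planar polymers on a graph and associated objects

### 2.1. $G$-polymers

Let $G$ be a simple graph on $V$ with edge lengths $\ell_e\in(0,1]$. Following [8], a *$G$-polymer* is a spanning tree $T\subset G$ together with points $(w_i)_{i\in V}$ of $\mathbb R^2$, modulo translations, such that
$$
|w_i-w_j|=\ell_{ij}\quad (ij\in T),\qquad |w_i-w_j|>\ell_{ij}\quad (ij\in G\setminus T).
$$

Let $\mathfrak m_G$ be the measure obtained by giving the direction of each tree edge the law $d\theta/2\pi$ and summing over $T$. For $A\subset V$ write $\mathfrak m_A$ for the measure of the induced subgraph and $\mu(A)$ for its total mass. A single vertex has $\mu=1$. By the invariance lemma [8], $\mu(A)$ does not depend on the lengths, and it is positive exactly when $A$ induces a connected graph.

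Polymers in $\mathbb R^2$ are the case $G=K_n$, $\ell_e=1$.

### 2.2. Three-dimensional polymers as planar polymers

Write $x_i=(w_i,y_i)\in\mathbb R^2\times\mathbb R$ and call $y_i$ the *height* of $i$. Let $G_y$ be the graph joining $i$ and $j$ when $|y_i-y_j|<1$, with length $\ell_{ij}=(1-(y_i-y_j)^2)^{1/2}$.

By Archimedes's theorem the surface measure of the unit sphere is $d\theta\,dy$. Hence, as in [8, 5], the measure on three-dimensional polymers is
$$
dy\;\mathfrak m_{G_y}(dw),\qquad y\in\mathbb R^V/\mathbb R. \tag{2.1}
$$
Thus the heights have density $\mu(V)/v_n$, and given the heights the horizontal coordinates form a uniform $G_y$-polymer.

### 2.3. Forests and packing

A *polymer forest* is a partition of $V$ with a polymer on each block. The relative positions of different blocks are not recorded. Deleting an edge from a polymer forest gives another polymer forest.

**Definition 2.** A bounded measurable function of polymer forests is *edge-Lipschitz* if it is invariant under relabelling and deleting an edge changes it by at most $1$.

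**Lemma 3.** *Let $w_1,\dots,w_j$ be $1$-separated points of $\mathbb R^2$, or the horizontal coordinates of $1$-separated points lying in a slab of height $2$ in $\mathbb R^3$. Then for every $c\in\mathbb R^2$,*
$$
\sum_{i=1}^j\min\{1,|w_i-c|^{-1}\}\le C\sqrt j .
$$

*Proof.* By comparing volumes, at most $C(1+t)^2$ of the $w_i$ lie within distance $t$ of $c$. So the $i$th largest term is at most $Ci^{-1/2}$. ∎

### 2.4. The tree function

Let $\mathcal T(z)=\sum_{k\ge1}k^{k-1}z^k/k!$, so that $\mathcal T=ze^{\mathcal T}$. Lagrange inversion gives, for any power series $H$,
$$
[z^j]\frac{H(\mathcal T)}{1-\mathcal T}=[u^j]\,H(u)e^{ju}. \tag{2.2}
$$
Put $t_k=k^{k-1}e^{-k}/k!$. Stirling's formula gives $t_k=(2\pi)^{-1/2}k^{-3/2}(1+O(1/k))$.

If $\Pi_j$ is a Poisson variable of mean $j$, then (2.2) yields
$$
e^{-j}[z^j]\frac1{(1-\mathcal T)^2}=\mathbb P(\Pi_j\le j),\qquad
g_j:=e^{-j}[z^j]\frac{\mathcal T}{(1-\mathcal T)^2}=\mathbb P(\Pi_j<j). \tag{2.3}
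$$
By the Berry–Esseen theorem, $g_j=\frac12+O(j^{-1/2})$.

## 3. Splitting formulas for branched polymers

### 3.1. The splitting lemma

Let $G$ be connected and let $ab$ be an edge of $G$. Define a measure on pairs of polymers by
$$
\mathfrak s_{ab}=\sum_{V=A\sqcup B,\ a\in A,\ b\in B}\mathfrak m_A\otimes\mathfrak m_B .
$$
For such a pair, and $p\in A$, $q\in B$, put $c_{pq}=(w_p-w_a)-(w_q-w_b)$.

In a $G$-polymer $T$, let $[a,b]$ be the tree path from $a$ to $b$. If this path traverses the edge $e$ from $p$ to $q$, set
$$
\kappa_e=\frac{\langle w_q-w_p,\;w_b-w_a\rangle}{|w_b-w_a|^2}.
$$
These weights may be negative, but $\sum_{e\in[a,b]}\kappa_e=1$.

**Lemma 4 (Splitting lemma).** *For every bounded measurable function $\Psi$ of pairs of polymers,*
$$
\int\Psi\,d\mathfrak s_{ab}=\int\sum_{e\in[a,b]}\kappa_e\,\Psi(T-e)\,d\mathfrak m_G. \tag{3.1}
$$
*The quantity $K=\int\sum_{e\in[a,b]}|\kappa_e|\,d\mathfrak m_G$ satisfies both*
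$$
K\le|V|\int\frac{d\mathfrak m_G}{|w_b-w_a|} \tag{3.2}
$$
*and*
$$
K\le\int\sum_{p\in A,\ q\in B,\ pq\in G}\min\{1,|c_{pq}|^{-1}\}\,d\mathfrak s_{ab}. \tag{3.3}
$$

*Proof.* Fix polymers $P$ on $A$ and $Q$ on $B$, and place them in the plane so that $w_b-w_a=v$. Then $w_q-w_p=v-c_{pq}$. Call $v$ *free* if it lies outside all the closed disks
$$
\{v:|v-c_{pq}|\le\ell_{pq}\},\qquad p\in A,\ q\in B,\ pq\in G .
$$
The disk of $ab$ is centred at the origin, so all small $v$ are not free. All large $v$ are free.

For almost every $(P,Q)$ the centres $c_{pq}$ are distinct. Indeed, distinct vertices of one polymer almost never coincide, and $P$ and $Q$ may be rotated independently. Hence for all but finitely many angles $\varphi$, the ray $\{se^{i\varphi}:s>0\}$ is tangent to none of the bounding circles and contains no point common to two of them.

Along such a ray the free set is a finite union of intervals, the last of which is unbounded. Call their endpoints *contacts*. Give a contact the sign $+1$ if the ray enters the free set there, and $-1$ otherwise. Then
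$$
\sum_{\text{contacts}}\operatorname{sign}=1. \tag{3.4}
$$

At a contact exactly one pair $pq$ is at distance $\ell_{pq}$. Adding the edge $e=pq$ to $P$ and $Q$ gives a $G$-polymer $T$ with $e\in[a,b]$. Conversely, every $G$-polymer with a marked edge of $[a,b]$ arises from a unique choice of $P$, $Q$, $pq$ and the direction $\theta$ of $w_q-w_p$.

On the circle $v=c_{pq}+\ell_{pq}e^{i\theta}$ the argument $\varphi$ of $v$ satisfies
$$
\frac{d\varphi}{d\theta}=\frac{\langle \ell_{pq}e^{i\theta},v\rangle}{|v|^2}=\kappa_e ,
$$
and the sign of the contact is the sign of $\kappa_e$. Multiply (3.4) by $\Psi(P,Q)$, integrate against $d\varphi/2\pi$, and change variables from $\varphi$ to $\theta$ on each circle. Integrating over $(P,Q)$ then gives (3.1).

The bound (3.2) holds because $|\kappa_e|\le|w_b-w_a|^{-1}$.

For (3.3), the same change of variables shows that $K$ is at most the $\mathfrak s_{ab}$-integral of $\frac1{2\pi}$ times the total variation of $\varphi$ around all the circles. A circle whose closed disk contains the origin has $|c_{pq}|\le1$ and total variation at most $2\pi$. Any other circle has total variation $4\arcsin(\ell_{pq}/|c_{pq}|)\le2\pi\ell_{pq}/|c_{pq}|$, which is at most $2\pi\min\{1,|c_{pq}|^{-1}\}$. ∎

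Taking $\Psi=1$ gives $\mu(V)=\sum\mu(A)\mu(B)$. To *split $V$ along $ab$* will mean to choose $(A,B)$ with probability $\mu(A)\mu(B)/\mu(V)$. We call $ab$ the *link* and $K/\mu(V)$ the *cost* of the split.

**Corollary 5.** *Suppose that deleting an edge changes $\Phi$ by at most $1$. Replace a uniform $G$-polymer by independent uniform polymers on the two parts of a split. Then the expectation of $\Phi$ changes by at most the cost of the split.*

*Proof.* By (3.1) and $\sum\kappa_e=1$,
$$
\int\Phi\,d\mathfrak s_{ab}-\int\Phi\,d\mathfrak m_G=\int\sum_{e\in[a,b]}\kappa_e\big(\Phi(T-e)-\Phi(T)\big)\,d\mathfrak m_G .
$$
The right-hand side is at most $K$ in absolute value. ∎

### 3.2. Decomposition into independent polymers

Put $\omega_k=k^{\beta-1}$ and $W_n=\sum_{k<n}\omega_k$.

**Proposition 6.** *For each $n\ge2$ there is a random partition $n=k_1+k_2+\cdots$ into parts smaller than $n$ with the following properties. Let $F_n$ be the forest that, given the partition, consists of independent copies of $P_{k_1},P_{k_2},\dots$. Then every edge-Lipschitz $\Phi$ satisfies*
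$$
|\mathbb E\Phi(P_n)-\mathbb E\Phi(F_n)|\le Cn^{1-\delta}. \tag{3.5}
$$
*The probability distribution $p_n(k)=\frac kn\,\mathbb E\,\#\{i:k_i=k\}$ satisfies*
$$
\sum_{k<n}\Big|p_n(k)-\frac{\omega_k}{W_n}\Big|\le Cn^{-1/2}. \tag{3.6}
$$

*Proof for $D=2$.* Split $[n]$ along the edge $12$. By (1.1), the part containing $1$ has size $k$ with probability
$$
\binom{n-2}{k-1}\frac{(k-1)!\,(n-k-1)!}{(n-1)!}=\frac1{n-1}.
$$
Hence $p_n(k)=2k/(n(n-1))=\omega_k/W_n$.

The labels are exchangeable, so Lemma 3 gives $\mathbb E|x_1-x_2|^{-1}\le Cn^{-1/2}$. By (3.2) the cost is at most $C\sqrt n$, and Corollary 5 gives (3.5). ∎

### 3.3. The decomposition in three dimensions

A single split does not suffice when $D=3$, because it biases the heights of the two parts. Instead we split repeatedly until every ball in a horizontal layer is isolated. The remaining pieces turn out to be exactly uniform. The remainder of this subsection proves Proposition 6 for $D=3$.

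#### 3.3.1. The layer and the splitting procedure

Choose a uniform vertex of $P_n$ and translate the polymer so that the height of this vertex is uniform in $[0,1]$. Let
$$
L=\{i:y_i\in[0,1]\},\qquad m=|L| .
$$
By (2.1) and (1.1), the vector $y\in\mathbb R^n$ has density $m\,\mu([n])/n^n$. The set $L$ is almost surely a clique of $G_y$.

Condition on $y$ and start from the partition with one block.

*First stage.* While some block contains $j\ge2$ vertices of $L$, split it along a link joining two of them. If $j=2$ there is only one choice. If $j\ge3$, choose the link uniformly among the pairs whose heights differ by at most $\frac12$. The stage ends with $m$ blocks, each containing one vertex of $L$. Call these blocks *groups*.

*Second stage.* For each $a\in L$, as long as the block of $a$ is not $\{a\}$, split it along $ab$, where $b$ is the neighbour of $a$ in that block with the smallest label. The part containing $b$ is not split again. Call it a *piece*, and call $a$ its *owner*.

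The final partition consists of the pieces and the $m$ singletons of $L$. Its block sizes are the $k_i$.

#### 3.3.2. The law of the outcome

A history of the procedure is determined by three things:

- the record $\tau$ of the first-stage links and the induced splits of $L$;
- a partition of $[n]\setminus L$ into connected pieces;
- an owner for each piece, adjacent in $G_y$ to some vertex of that piece.

Every such choice is possible. All the intermediate blocks are connected because $L$ is a clique, and the order of the second stage is fixed by the labels.

Let $q(\tau)$ be the product of the probabilities of the links in $\tau$. It depends only on $\tau$ and the heights in $L$. The splitting probabilities telescope, so the joint density of $y$ and the history is
$$
\frac{m\,q(\tau)}{n^n}\prod_{\text{pieces }B}\mu(B). \tag{3.7}
$$

We have $\sum_\tau q(\tau)=(m-1)!$. To see this by induction, consider a set of $j$ vertices of $L$ and any link in it. The splits that put $i$ vertices on a given side of the link contribute
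$$
\binom{j-2}{i-1}(i-1)!\,(j-i-1)!=(j-2)!
$$
for each $i\in[j-1]$. This also shows that under $q/(m-1)!$ each set of size $j$ splits into sizes $i$ and $j-i$ with $i$ uniform in $[j-1]$. Another induction then gives, for $j<m$,
$$
\mathbb E\big[\#\{\text{first-stage blocks with } j\text{ vertices of }L\}\mid m\big]=\frac{2m}{j(j+1)}. \tag{3.8}
$$

A piece is connected in $G_y$ and avoids the layer, so it lies entirely above or entirely below the layer. Fix its heights modulo translation, and let $a$ be its owner. The translations that put it above the layer and adjacent to $a$ form an interval of length $y_a$. Those that put it below the layer and adjacent to $a$ form an interval of length $1-y_a$. The total length is $1$, *whatever the shape of the piece and the height of its owner*.

Integrating (3.7) over these translations and using (2.1) gives three facts.

**(a)** Put independent uniform planar polymers on the pieces, given $y$. Then, given only their vertex sets and owners, the pieces are independent uniform three-dimensional polymers. The final forest therefore has the law of $F_n$.

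**(b)** Given $L$, the record $\tau$ is independent of the vertex sets of the pieces and their owners.

**(c)** List the groups in uniformly random order. The resulting labelled structure, a sequence of vertices each owning a set of pieces, has probability $n^{-n}\prod_Bv_{|B|}$. One group has exponential generating function $ze^{\mathcal T}=\mathcal T$, and $m$ groups have $\mathcal T^m$.

#### 3.3.3. Estimates on sizes

The total weight in (c) is $e^{-n}[z^n]\mathcal T/(1-\mathcal T)=nt_n$, which is of order $n^{-1/2}$. By (2.2),
$$
\mathbb P(m\ge j)=\prod_{i<j}\Big(1-\frac in\Big)\le e^{-j(j-1)/2n}\qquad(1\le j\le n). \tag{3.9}
$$
In particular $\mathbb Em\le C\sqrt n$.

Marking a piece in (c) shows that the expected number of pieces of size $k$ is
$$
\frac{t_k\,g_{n-k}}{nt_n}. \tag{3.10}
$$
Thus for $k<n$,
$$
p_n(k)=\frac{1+O(k^{-1})+O((n-k)^{-1/2})}{2\sqrt{kn}}+\frac{\mathbb Em}{n}\mathbf 1_{\{k=1\}}.
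$$
Since $W_n=2\sqrt n+O(1)$, this proves (3.6).

Let $s_1,\dots,s_m$ be the sizes of the groups. We shall need the following two bounds:
$$
\mathbb E\big[m\min\{s_1,s_2\};\,m\ge2\big]\le C\sqrt n\log^2n, \tag{3.11}
$$
$$
\mathbb E\Big[\#\{\text{pieces}\}+\sum_{\substack{B\ne B'\\ \text{same owner}}}\min\{|B|,|B'|\}\Big]\le C\sqrt n\log^2n. \tag{3.12}
$$

For (3.11), fixing $s_1=k$ and $s_2=l$ leaves the generating function $\sum_{m\ge2}m\mathcal T^{m-2}$, whose coefficients are at most those of $2(1-\mathcal T)^{-2}$. For (3.12), marking two pieces of sizes $k$ and $l$ with the same owner leaves $\mathcal T(1-\mathcal T)^{-2}$, and the number of pieces is bounded by (3.10). By (2.3), both sums involving a minimum are at most
$$
\frac{2}{nt_n}\sum_{k,l\le n}t_kt_l\min\{k,l\}\le C\sqrt n\Big(\sum_{k\le n}t_k\sqrt k\Big)^2\le C\sqrt n\log^2n .
$$

Finally, let $\Delta$ be the maximum degree of $G_y$. If $\Delta\ge4j$, some interval of length $\frac12$ contains at least $j$ heights. The random layer covers that interval with probability at least $1/(2n)$. Hence $\mathbb P(\Delta\ge4j)\le2n\,\mathbb P(m\ge j)$. Taking $j=\lceil3\sqrt{n\log n}\rceil+1$ in (3.9) gives
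$$
\mathbb P(\Delta\ge\Lambda)\le2n^{-7/2},\qquad \Lambda:=4j\le C\sqrt{n\log n}. \tag{3.13}
$$

#### 3.3.4. The total cost

Apply Corollary 5 at each split, with the polymers on the other blocks held fixed. By (a), the left-hand side of (3.5) is at most the expected total cost. Let $M=\lceil n^{1/6}\rceil+2$. We use (3.2) for blocks with many vertices of $L$, and (3.3) for all the others.

*Blocks with $j\ge M$ vertices of $L$.* Let $S$ be such a block. At least $j^2/2-j\ge j^2/6$ ordered pairs are eligible as links. Each of them has horizontal distance at least $\sqrt3/2$. By Lemma 3 and (3.2), the cost averaged over the link is at most $C|S|/\sqrt j$.

By (b), the group sizes are exchangeable given $\tau$, so $\mathbb E[\,|S|\mid\tau]=nj/m$. The initial block contributes at most $Cn/\sqrt M$ if it is of this kind. Using (3.8) for the others, the expected total cost of these splits is at most
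$$
\frac{Cn}{\sqrt M}+C\sum_{j\ge M}\frac{n}{(j+1)\sqrt j}\le\frac{Cn}{\sqrt M}. \tag{3.14}
$$

*All other splits.* For fixed $p$, the neighbours of $p$ in the opposite part number at most $\Delta$ and lie in a slab of height $2$. By (3.3) and Lemma 3, applied with $p$ ranging over the smaller part, the cost of a split is at most the conditional expectation of
$$
C\sqrt\Delta\,\min\{|A|,|B|\}.
$$
There are fewer than $n$ splits, so by (3.13) the event $\{\Delta\ge\Lambda\}$ contributes at most $C$ in total. It remains to bound the sum of $\min\{|A|,|B|\}$.

In the first stage, $\min\{|A|,|B|\}$ is at most the sum of $\min\{s_i,s_{i'}\}$ over the pairs of groups that the split separates. Each pair is separated only once. A given group is separated from fewer than $M$ others in blocks with fewer than $M$ vertices of $L$. By (b) and (3.11), the expected sum is at most $CM\sqrt n\log^2n$.

In the second stage, when a piece $B$ is removed,
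$$
\min\{|A|,|B|\}\le1+\sum_{B'}\min\{|B|,|B'|\},
$$
where $B'$ runs over the pieces with the same owner that are removed later. By (3.12), the expected sum is at most $C\sqrt n\log^2n$.

Together with (3.14), the expected total cost is at most
$$
\frac{Cn}{\sqrt M}+C\sqrt\Lambda\,M\sqrt n\log^2n\le Cn^{11/12}\log^{9/4}n\le Cn^{12/13}.
$$
This proves (3.5) and completes the proof of Proposition 6. ∎

### 3.4. Proof of Theorem 1

Fix $r$ and $f$. For a polymer forest $F$ let
$$
X(F)=\sum_if(N_r(F,i)),
$$
where neighbourhoods are taken within components. Then $X$ is additive over components.

Deleting an edge $pq$ affects only the terms with $i$ within tree distance $r$ of $p$. Those balls are disjoint and lie in a ball of radius $r+\frac12$, so there are at most $\lambda=(2r+1)^D$ of them. Hence $X/\lambda$ is edge-Lipschitz.

*Convergence of the mean.* Let
$$
u_n=\frac{\mathbb EX(P_n)}n=\mathbb Ef(N_r(P_n,1)),\qquad \bar u_n=\frac1{W_n}\sum_{k<n}\omega_ku_k .
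$$
By additivity, $\mathbb EX(F_n)=n\sum_kp_n(k)u_k$. Proposition 6 therefore gives
$$
|u_n-\bar u_n|\le C\lambda n^{-\delta}.
$$
On the other hand,
$$
\bar u_{n+1}-\bar u_n=\frac{\omega_n}{W_{n+1}}(u_n-\bar u_n),\qquad \frac{\omega_n}{W_{n+1}}\le\frac Cn. \tag{3.15}
$$
These increments are $O(\lambda n^{-1-\delta})$, hence summable. So there is a number $c=c(f)\in[0,1]$ with
$$
|u_n-c|\le C\lambda n^{-\delta}. \tag{3.16}
$$

The bound is uniform in $f$, so the laws of $N_r(P_n,1)$ converge in total variation at this rate. The limits are consistent in $r$, and Kolmogorov's extension theorem provides an increasing sequence of finite sets with these laws. Let $P_\infty$ be its union.

Each of these finite sets is almost surely a polymer, and the $r$th has at least $r+1$ points. Hence $P_\infty$ is an infinite polymer, and (1.2) holds.

*Concentration.* Let $\sigma_n=\mathbb E(X(P_n)/n-c)^2$. On forests with $n$ vertices, the function $(X-cn)^2/(2\lambda n)$ is edge-Lipschitz. Given the partition, the components of $F_n$ are independent, so
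$$
\mathbb E\big[(X(F_n)-cn)^2\mid(k_i)\big]\le\sum_ik_i^2\sigma_{k_i}+n\sum_ik_i|u_{k_i}-c| .
$$
By (3.6), $\sum_kp_n(k)k^{-\delta}\le Cn^{-\delta}$. Combining this with (3.5) and (3.16) gives
$$
\sigma_n\le\sum_{k<n}p_n(k)\frac kn\,\sigma_k+C\lambda n^{-\delta}.
$$
Again by (3.6),
$$
\sum_{k<n}p_n(k)\Big(\frac kn\Big)^{1-\delta}\longrightarrow\frac{\beta}{\beta+1-\delta}<1 .
$$
Since $\sigma_k\le1$, induction on $n$ gives $\sigma_n\le C\lambda n^{-\delta}$. This is (1.3). ∎

## 4. Applications

### 4.1. Degrees and pattern frequencies

Taking $r=1$ in Theorem 1 gives the following.

**Corollary 7.** *Let $D\in\{2,3\}$. For each $k$, the proportion of balls of $P_n$ that touch exactly $k$ others converges in $L^2$ to a constant. The same holds for the proportion of balls whose contact directions form a configuration in any given measurable set.*

In the plane the limits are given by a series of finite-dimensional integrals. There $n\bar u_n=\mathbb EX(F_n)$ and $\omega_n/W_{n+1}=2/(n+1)$. Summing (3.15) and using (3.1),
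$$
\mathbb Ef(N_r(P_\infty,0))=f(\{0\})+\sum_{n\ge2}\frac{2}{n(n+1)}\,\mathbb E\sum_{e\in[1,2]}\kappa_e\big(X(P_n)-X(P_n-e)\big).
$$
The $n$th term is $O(r^2n^{-3/2})$.

### 4.2. Correlation functions in the plane

The neighbourhoods $N_r$ ignore balls that are close in space but distant in the tree. In the plane these can be included. Let $g$ be a compactly supported Lipschitz function on $(\mathbb R^2)^k$, and put
$$
X_g=\sum_{i_0,\dots,i_k\text{ distinct}}g(x_{i_1}-x_{i_0},\dots,x_{i_k}-x_{i_0}).
$$

**Theorem 8.** *Let $D=2$. There are constants $c(g)$ and $C_g$ such that*
$$
\Big|\frac{\mathbb EX_g(P_n)}n-c(g)\Big|+\mathbb E\Big[\Big(\frac{X_g(P_n)}n-c(g)\Big)^2\Big]\le C_g\,n^{-1/2}.
$$
*Consequently the point process $\{x_j-x_1:j\in[n]\}$ converges in distribution in the vague topology.*

*Proof.* We may assume that $g\ge0$, that $g$ vanishes when any argument has norm greater than $\rho$, and, after scaling, that $X_g\le n$ for every polymer of $n$ balls. Extend $X_g$ additively to forests.

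By the argument of Section 3.4, it suffices to prove (3.5), with a constant depending on $g$, for $\Phi=X_g$ and for $\Phi=(X_g-cn)^2/n$ with $c\in[0,1]$.

Return to the proof of Lemma 4 with $G=K_n$. Let $\Phi(s)$ be the value of $\Phi$ on the union of $P$ and $Q$ placed with $v=se^{i\varphi}$. For large $s$ it equals the value on the forest $(P,Q)$. The fundamental theorem of calculus replaces (3.4) by
$$
\Phi(\infty)=\sum_{\text{contacts}}\operatorname{sign}\cdot\Phi(s)+\int_{\text{free}}\Phi'(s)\,ds. \tag{4.1}
$$
At a contact, $\Phi(s)$ is the value of $\Phi$ on the joined polymer. Since $\sum\kappa_e=1$, the first term on the right integrates to $\int\Phi\,d\mathfrak m_G$.

On the free set all points are $1$-separated. Hence $|\Phi'(s)|\le C_gY$, where $Y$ is the number of pairs $(p,q)\in A\times B$ with $|x_p-x_q|\le2\rho$.

Let $\mathfrak f$ be the measure $\sum_{(A,B)}\mathfrak m_A\otimes\mathfrak m_B\otimes d^2v$, restricted to free relative translations $v$. It does not depend on the vertices used to define $v$. Now average (4.1) over all links $(a,b)$. We have $ds\,d\varphi=d^2v/|v|$, and Lemma 3 gives $\sum_{a\in A,b\in B}|x_a-x_b|^{-1}\le Cn^{3/2}$. Therefore
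$$
|\mathbb E\Phi(F_n)-\mathbb E\Phi(P_n)|\le\frac{C_g}{v_n\sqrt n}\int Y\,d\mathfrak f .
$$

To bound the integral, apply the ray argument with the link $pq$, and stop it at radius $s$. The signs of the contacts before $s$ sum to the indicator that $se^{i\varphi}$ is free. The change of variables in Lemma 4 then gives
$$
\int\!\!\int\mathbf 1_{\{se^{i\varphi}\text{ is free}\}}\,\frac{d\varphi}{2\pi}\,d\mathfrak s_{pq}=\mathfrak m_G\big(|x_p-x_q|<s\big). \tag{4.2}
$$
Hence
$$
\int Y\,d\mathfrak f=\sum_{p\ne q}\int_0^{2\rho}2\pi s\;\mathfrak m_G\big(|x_p-x_q|<s\big)\,ds\le C_g\,n\,v_n ,
$$
because each ball has boundedly many others within distance $2\rho$. This proves (3.5) with $\delta=\frac12$.

Finally, the number of points in a bounded set is bounded uniformly in $n$. The point processes are therefore tight, and any limit is determined by its factorial moment measures. We have just shown that these converge. ∎

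### 4.3. What is not covered

Theorem 8 is proved only in the plane. We do not determine whether $P_\infty$ has one end, or whether the limit in Theorem 8 is connected.

Lemma 4 applies on the fibres of the projection in every dimension. However, Section 3.3 uses the fact that a layer is a clique separating $G_y$, which requires the projection to be one-dimensional. The method as it stands therefore gives no local limit for $D\ge4$.
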